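\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\MD}{\textsc{Metric Dimension}}
\newcommand{\SC}{\textsc{Set Cover}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lin}{L^{\mathrm{in}}}
\newcommand{\Lout}{L^{\mathrm{out}}}

\begin{document}
\title{Metric dimension in chordal graphs: linear time and optimal dependence on the treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Metric dimension in chordal graphs}
\institute{}
\maketitle

\begin{abstract}
A set $S$ of vertices of a graph is \emph{resolving} if no two vertices have the same distances to all the vertices of $S$. The metric dimension is the least size of such a set. Bousquet, Deschamps and Parreau~\cite{BDP} computed it on chordal graphs of clique number $\omega$ in time $O(n^3+n^2\cdot f(\omega))$, using tables of size $2^{O(16^\omega)}$, and asked whether a single-exponential dependence on $\omega$ is possible.

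We give an algorithm running in time $2^{(1+o(1))2^\omega}\cdot n$. The exponent is optimal up to a constant factor: time $2^{o(2^\omega)}\cdot n^{O(1)}$ would imply $\mathrm{FPT}=\mathrm{W[1]}$, and time $2^{O(\omega)}\cdot n^{O(1)}$ would imply $\mathrm{P}=\mathrm{NP}$. We also prove that, on chordal graphs, the problem remains FPT when treewidth is replaced by clique-width.
\end{abstract}

\section{Introduction}

Suppose that a few nodes of a network carry a beacon, and that an agent can measure how far it is from each beacon. How many beacons are needed for these measurements to reveal where the agent is? This number is the metric dimension of the network.

Formally, a vertex $s$ of a graph $G$ \emph{resolves} a pair $(u,v)$ of vertices if $d(s,u)\neq d(s,v)$. A set of vertices resolves the pair if one of its elements does, and it is a \emph{resolving set} if it resolves all pairs of distinct vertices. The \emph{metric dimension} $\dim(G)$, defined by Slater~\cite{Slater} and by Harary and Melter~\cite{HM}, is the least size of a resolving set. In the \MD{} problem we have to decide whether $\dim(G)$ is at most a given integer. The problem is easy on trees~\cite{HM,Slater}. It is NP-complete in general~\cite{GJ}, and already on two small classes of chordal graphs, namely split graphs~\cite{ELW} and interval graphs~\cite{FMNPV}.

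\paragraph{Parameterized algorithms.}
A problem is \emph{fixed-parameter tractable} (FPT) for a parameter $k$ if it has an algorithm running in time $f(k)\cdot n^{O(1)}$. For the size of the solution, \MD{} is W[2]-hard~\cite{HN}. Belmonte et al.~\cite{BFGR} showed that it is FPT for tree-length plus maximum degree, and for modular-width. Treewidth alone does not help. Bonnet and Purohit~\cite{BP} proved W[1]-hardness, Li and Pilipczuk~\cite{LP} proved NP-hardness for treewidth $24$, and Benoit~\cite{Benoit} recently lowered this value to $2$. Foucaud et al.~\cite{FGK} gave an algorithm running in time $2^{\mathrm{diam}^{O(\mathrm{tw})}}\cdot n^{O(1)}$, together with a double-exponential lower bound based on the Exponential Time Hypothesis (ETH). The graphs of their lower bound are not chordal.

A chordal graph of clique number $\omega$ has treewidth $\omega-1$. On these graphs, Bousquet, Deschamps and Parreau~\cite{BDP} solved \MD{} in time $O(n^3+n^2\cdot f(\omega))$, by a dynamic programming algorithm with $2^{O(16^\omega)}$ table entries per node. Chakraborty, Ordyniak and Siebertz~\cite{COS} then showed that chordality can hardly be relaxed: the problem is NP-complete on graphs of treewidth $3$ without induced cycles of length more than $4$. The right running time on chordal graphs remained unknown, and it is asked in~\cite{BDP} whether $2^\omega\cdot n^{O(1)}$ can be achieved. Our main result improves the dependence on both $n$ and $\omega$.

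\begin{theorem}\label{thm:main}
The metric dimension of an $n$-vertex chordal graph of clique number $\omega$ can be computed in time $2^{(1+o(1))2^\omega}\cdot n$, where the term $o(1)$ is $O(\log\omega/\sqrt{\omega})$.
\end{theorem}

The next theorem shows that the exponent has the right order of magnitude, and it answers the question of~\cite{BDP} in the negative.

\begin{theorem}\label{thm:lower}
Even on chordal graphs of diameter $3$, \MD{} cannot be solved
\begin{enumerate}
\item[(i)] in time $2^{O(\omega)}\cdot n^{O(1)}$, unless $\mathrm{P}=\mathrm{NP}$;
\item[(ii)] in time $2^{o(2^\omega)}\cdot n^{O(1)}$, unless $\mathrm{FPT}=\mathrm{W[1]}$;\footnote{As usual in such statements, $o(x)$ stands for $x/g(x)$ with $g$ computable, non-decreasing and unbounded.}
\item[(iii)] in time $2^{c\cdot 2^\omega}\cdot n^{O(1)}$ with $c<1/4$, unless \SC{} with $N$ elements and $m$ sets of arbitrary size can be solved in time $(2-\varepsilon)^N\cdot(N+m)^{O(1)}$ for some $\varepsilon>0$.
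\end{enumerate}
\end{theorem}

Refutations of ETH (see~\cite{MIT}) and of the Set Cover Conjecture~\cite{CMZ,KKN}, which concerns sets of bounded size, have recently been announced. Theorem~\ref{thm:lower} uses neither hypothesis.

Finally, the parameter can be weakened. Bounded treewidth implies bounded clique-width~\cite{CO}, whereas chordal graphs of bounded clique-width may have arbitrarily large cliques.

\begin{theorem}\label{thm:cw}
On chordal graphs, \MD{} is FPT for the parameter clique-width. If a $k$-expression is given, it can be solved in time $2^{2^{O(k)}}\cdot n^{O(1)}$.
\end{theorem}

The proof of Theorem~\ref{thm:main} keeps the general plan of~\cite{BDP}: we go up a clique tree and remember how the solution, on each side of a separator, projects on that separator. Four ingredients make this efficient. First, it suffices to resolve the pairs at distance at most $3$, and no vertex of the solution has to be guessed. Second, two such vertices that lie on opposite sides of a separator and are not resolved both behave like a single virtual vertex attached to the separator. So we store a set of about $2^\omega$ virtual vertices, where~\cite{BDP} stores a set of pairs of distance vectors. Third, projections only matter up to closure under union, and there are only $2^{o(2^\omega)}$ union-closed families. Fourth, the useful values of a table lie in a short interval, so fast subset convolution can be applied without losing linearity in $n$.

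Section~\ref{sec:prelim} contains the structural lemmas. The algorithm is described in Section~\ref{sec:algo} and its running time is analysed in Section~\ref{sec:time}. Theorems~\ref{thm:lower} and~\ref{thm:cw} are proved in Sections~\ref{sec:lower} and~\ref{sec:cw}.

\paragraph{Further work.}
We do not determine the best constant $c$ in the running time $2^{(c+o(1))2^\omega}\cdot n^{O(1)}$. It is at most $1$, and at least $1/4$ under the assumption of Theorem~\ref{thm:lower}(iii). We also do not know whether the bound of Theorem~\ref{thm:cw} can be reached when no expression is given.

\section{Preliminaries}\label{sec:prelim}

\subsection{Clique trees}

Throughout, $G=(V,E)$ is a finite, simple and connected graph with $n\geq 2$ vertices. It is \emph{chordal}, that is, all its induced cycles are triangles. A \emph{clique} is a non-empty set of pairwise adjacent vertices, and $\omega$ is the largest size of a clique. For $U,U'\subseteq V$, we write $d(U,U')$ for the least distance between a vertex of $U$ and a vertex of $U'$, and we identify a vertex $v$ with $\{v\}$. A set $K$ \emph{separates} $U$ from $U'$ if every path from $U$ to $U'$ meets $K$, possibly in one of its ends. Note that if $K$ separates $u$ from $v$, then it separates any given clique from at least one of $u$ and $v$.

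A \emph{clique tree} of $G$ is a tree $T$ with a clique $X_t$, called a \emph{bag}, for each node $t$, such that every edge of $G$ lies in a bag and the nodes whose bags contain a given vertex form a non-empty subtree. We use clique trees with only two kinds of nodes.

\begin{lemma}\label{lem:tree}
In time $O(\omega n)$ one can compute a rooted clique tree $T$ of $G$ with $2n-1$ nodes such that:
\begin{itemize}
\item the leaves are in bijection with $V$, and each vertex is in the bag of its leaf;
\item every other node, called a \emph{join node}, has exactly two children.
\end{itemize}
\end{lemma}

\begin{proof}
Compute a perfect elimination ordering in time $O(n+|E|)=O(\omega n)$~\cite{RTL}. Each vertex $v$ forms a clique $C_v$ with its later neighbours. It is classical that we get a clique tree with bags $C_v$ by taking as parent of $v$ its earliest later neighbour. If $v$ has $c$ children, replace it by a downward path of $c+1$ nodes with bag $C_v$. Attach one former child to each of the first $c$ nodes, and let the last node be the leaf of $v$.\qed
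\end{proof}

We fix such a tree until the end of Section~\ref{sec:time}. Let $T_t$ be the subtree rooted at $t$, and let $W_t$ be the set of vertices whose leaves are in $T_t$. We put $K_t=X_t\cap X_p$ if $t$ has parent $p$, and $K_t=X_t$ if $t$ is the root. As in any tree-decomposition, $K_t$ separates each bag of $T_t$ from each bag outside $T_t$. Since $G$ is connected, $K_t$ is not empty.

\subsection{Clique separators and resolving sets}

A pair of distinct vertices is \emph{close} if their distance is at most $3$. Reductions to local pairs appear in~\cite{FMNPV} for interval graphs and in~\cite{BDP} for pairs near a bag. The following form does not refer to a decomposition.

\begin{lemma}\label{lem:local}
A set $S\subseteq V$ that resolves all close pairs is a resolving set.
\end{lemma}

\begin{proof}
Since $G$ has an edge, $S$ contains some vertex $s_0$. Suppose that $S$ does not resolve a pair $(u,v)$ of distinct vertices, and choose this pair with $d(s_0,u)$ minimum. Then $d(u,v)\geq4$. We claim that $u$ has a neighbour $u'$ such that $d(s,u')=d(s,u)-1$ for all $s\in S$.

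Let $C$ be the component containing $v$ of the subgraph induced by the vertices at distance at least $3$ from $u$. Let $K$ be the set of vertices outside $C$ with a neighbour in $C$. Then $K$ separates $u$ from $v$, all its vertices are at distance exactly $2$ from $u$, and $d(v,K)\geq2$. Two non-adjacent vertices of $K$ would be joined by an induced path with interior in $C$ and by another one with interior in $N[u]$. There is no edge between $C$ and $N[u]$, so these paths would form an induced cycle of length at least $4$. Hence $K$ is a clique.

For $x\in K$, let $N_x=N(x)\cap N(u)$, a non-empty set. These sets form a chain. Indeed, if $a\in N_x\setminus N_y$ and $b\in N_y\setminus N_x$, then $axyb$ or $uaxyb$ is an induced cycle, depending on whether $ab$ is an edge. So some $u'\in N(u)$ is adjacent to all of $K$. Each $s\in S$ is separated by $K$ from $u$ or from $v$, and therefore
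\[ d(s,u)=d(s,v)\geq d(s,K)+2\geq d(s,u')+1 .\]
As $u$ and $u'$ are adjacent, the claim follows.

Symmetrically, $v$ has a neighbour $v'$ with $d(s,v')=d(s,v)-1$ for all $s\in S$. The vertices $u'$ and $v'$ are distinct and not resolved by $S$, which contradicts the choice of $(u,v)$.\qed
\end{proof}

We now generalise both the vertices that resolve and the vertices that have to be resolved.

\begin{definition}
A \emph{landmark} is a clique of $G$. A \emph{token} is a pair $\theta=(j,Q)$, where $Q$ is a clique and either $j=1$, or $j=0$ and $|Q|\leq2$. It is a token \emph{on} $K$ if $Q\subseteq K$. Its distance to a landmark $P$ is $d(P,\theta)=j+d(P,Q)$. For a set $L$ of landmarks, we write $\theta\equiv_L\theta'$ if $d(P,\theta)=d(P,\theta')$ for all $P\in L$.
\end{definition}

A vertex $v$ is viewed both as the landmark $\{v\}$ and as the token $(0,\{v\})$. We say that $L$ \emph{resolves} $(u,v)$ if $u\not\equiv_L v$, which agrees with the usual notion when $L\subseteq V$. The number of tokens on a clique is at most
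\[ \tau:=2^\omega+\omega^2 .\]

\begin{lemma}\label{lem:meet}
Let $L$ be a set of landmarks, let $(u,v)$ be a close pair with $u\equiv_L v$, and let $K$ be a clique separating $u$ from $v$. Then $u\equiv_L\theta$ for some token $\theta$ on~$K$.
\end{lemma}

\begin{proof}
For $x\in K$, put $m(x)=\min\{d(x,u),d(x,v)\}$. Let $j$ be the minimum of $m$, and let $Q$ be the set of vertices of $K$ where it is attained. A shortest path from $u$ to $v$ meets $K$, so $j\leq1$. If $j=0$, then $Q\subseteq\{u,v\}$. Thus $\theta=(j,Q)$ is a token on $K$.

Let $P\in L$. We have
\[ d(P,u)=d(P,v)=\min_{x\in K}\bigl(d(P,x)+m(x)\bigr). \]
Indeed, each term is an upper bound by the triangle inequality, and one of them is attained because $K$ separates $P$ from $u$ or from $v$. The minimum over $x\in Q$ is $j+d(P,Q)$. For $x\in K\setminus Q$ we have $m(x)\geq j+1$ and $d(P,x)\geq d(P,Q)-1$, so the term is not smaller. Hence $d(P,u)=d(P,\theta)$.\qed
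\end{proof}

\begin{definition}
Let $K$ be a clique. A \emph{closed family} on $K$ is a possibly empty family of non-empty subsets of $K$ that is closed under union. The \emph{projection} of a landmark $P$ on $K$ is $\pr_K(P)=\{x\in K: d(P,x)=d(P,K)\}$. The \emph{trace} $\Tr_K(L)$ of a set $L$ of landmarks is the smallest closed family on $K$ that contains $\pr_K(P)$ for all $P\in L$.
\end{definition}

A closed family on $K$ is itself a set of landmarks, and it is its own trace on every clique containing $K$. Also, $\Tr_K(L\cup L')$ only depends on $\Tr_K(L)$ and $\Tr_K(L')$.

\begin{lemma}\label{lem:trace}
Let $K\subseteq X$ be cliques and let $L$ be a set of landmarks.
\begin{enumerate}
\item[(a)] The relations $\equiv_L$ and $\equiv_{\Tr_X(L)}$ coincide on the tokens on $X$.
\item[(b)] $\Tr_K(\Tr_X(L))=\Tr_K(L)$.
\item[(c)] If $K$ separates each member of $L$ from $X$, then $\Tr_X(L)=\Tr_K(L)$.
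\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a landmark and $\emptyset\neq Q\subseteq X$. Since $X$ is a clique, $d(P,Q)-d(P,X)$ is $0$ if $Q$ meets $\pr_X(P)$, and $1$ otherwise. That is,
\begin{equation}\label{eq:proj}
d(P,Q)=d(P,X)+d(\pr_X(P),Q).
\end{equation}

(a) By~\eqref{eq:proj}, the landmarks $P$ and $\pr_X(P)$ distinguish the same tokens on $X$. Unions distinguish nothing more, since $d(R\cup R',\theta)=\min\{d(R,\theta),d(R',\theta)\}$.

(b) By~\eqref{eq:proj}, $\pr_K(P)=\pr_K(\pr_X(P))$, which gives the inclusion $\supseteq$. For $\emptyset\ne R\subseteq X$, the set $\pr_K(R)$ is $R\cap K$ if this is non-empty, and $K$ otherwise. So $\pr_K(R_1\cup\dots\cup R_q)$ is the union of the sets $\pr_K(R_i)$ for which $R_i$ meets $K$, or is $\pr_K(R_1)$ if there are none. This gives the inclusion $\subseteq$.

(c) If $P\in L$ and $x\in X\setminus K$, then $d(P,x)>d(P,K)$. So $\pr_X(P)=\pr_K(P)$.\qed
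\end{proof}

The logarithm of the number of closed families was determined asymptotically by Alekseev~\cite{Alekseev}. A weaker bound is enough here, and we derive it from an argument of Kleitman~\cite{Kleitman}, which also lists the families.

\begin{lemma}\label{lem:count}
The closed families on a clique of $G$ can be listed in time $2^{O(2^\omega\log\omega/\sqrt\omega)}$. In particular, their number obeys the same bound.
\end{lemma}

\begin{proof}
We may assume that the clique has size $\omega$. Split it into parts $K'$ and $K''$ whose sizes differ by at most one. A closed family is generated by its \emph{irreducible} members, those that are not the union of two smaller members. An irreducible member $R$ cannot strictly contain both a member that agrees with $R$ on $K'$ and a member that agrees with $R$ on $K''$, since it would be their union. So $R$ is minimal among the members that have the same intersection with $K'$, or among those that have the same intersection with $K''$. For a fixed intersection, the minimal members form an antichain. By Sperner's theorem, there are at most
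\[ 2^{|K'|}\binom{|K''|}{\lfloor |K''|/2\rfloor}+2^{|K''|}\binom{|K'|}{\lfloor |K'|/2\rfloor}=O(2^\omega/\sqrt\omega) \]
irreducible members. There are $2^{O(2^\omega\log\omega/\sqrt\omega)}$ families of at most this size, and we close each of them under union in time $2^{O(\omega)}$.\qed
\end{proof}

\section{Algorithm description}\label{sec:algo}

\subsection{Generalisation of the problem}

At a node $t$, we look for a set $S\subseteq W_t$ that resolves the close pairs of $W_t$ with the help of some landmarks contained in $K_t$. These landmarks stand for the rest of the solution.

\begin{definition}
A \emph{state} for a node $t$ is a triple $\sigma_t=(\cA_t,\cB_t,\cM_t)$, where $\cA_t$ and $\cB_t$ are closed families on $K_t$ and $\cM_t$ is a set of tokens on $K_t$.
\end{definition}

The families $\cA_t$ and $\cB_t$ will be the traces of the parts of the solution inside and outside $W_t$. The tokens of $\cM_t$ are \emph{occupied}: each of them has the same distances to the solution as some vertex of $W_t$. No vertex outside $W_t$ may then have these distances.

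\subsection{Dynamic programming}

\subsubsection{Leaf node.}
Let $t$ be the leaf of a vertex $v$ and let $S_t\subseteq\{v\}$. Put $\cF_t=S_t\cup\cB_t$. The state $\sigma_t$ is \emph{compatible} with $S_t$ if:
\begin{itemize}
\item \textbf{(L1)} $\cA_t=\Tr_{K_t}(S_t)$;
\item \textbf{(L2)} $\cM_t$ is the set of tokens $\theta$ on $K_t$ such that $\theta\equiv_{\cF_t}v$.
\end{itemize}

\subsubsection{Join node.}
Let $t$ be a node with children $a$ and $b$. Put $\cF_t=\cA_a\cup\cA_b\cup\cB_t$. The state $\sigma_t$ is \emph{compatible} with $(\sigma_a,\sigma_b)$ if:
\begin{itemize}
\item \textbf{(J1)} $\cA_t=\Tr_{K_t}(\cA_a\cup\cA_b)$;
\item \textbf{(J2)} $\cB_a=\Tr_{K_a}(\cA_b\cup\cB_t)$ and $\cB_b=\Tr_{K_b}(\cA_a\cup\cB_t)$;
\item \textbf{(J3)} $\cM_t$ is the set of tokens $\theta$ on $K_t$ such that $\theta\equiv_{\cF_t}\theta'$ for some $\theta'\in\cM_a\cup\cM_b$;
\item \textbf{(J4)} $\theta\not\equiv_{\cF_t}\theta'$ for all $\theta\in\cM_a$ and $\theta'\in\cM_b$.
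\end{itemize}

\begin{definition}
Let $r$ be any node and $S\subseteq W_r$. A \emph{run} of $S$ on $T_r$ gives a state to each node of $T_r$, so that the state of each leaf $t$ is compatible with $S\cap W_t$ and the state of each join node is compatible with those of its children.
\end{definition}

\begin{lemma}\label{lem:run}
Let $r$ be a node, $S\subseteq W_r$, and $\cB$ a closed family on $K_r$. Put $L=S\cup\cB$.
\begin{enumerate}
\item[(a)] If $L$ resolves all pairs of distinct vertices of $W_r$, then $S$ has a run on $T_r$ with $\cB_r=\cB$.
\item[(b)] If $S$ has a run on $T_r$ with $\cB_r=\cB$, then $L$ resolves all close pairs of $W_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exactly one assignment of states with $\cB_r=\cB$ satisfies all the rules other than (J4). Indeed, (L1) and (J1) determine the families $\cA_t$ from the leaves up, then (J2) determines the families $\cB_t$ from $r$ down, and then (L2) and (J3) determine the sets $\cM_t$ from the leaves up. We consider this assignment. It is a run if and only if (J4) holds at every join node.

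For $t$ in $T_r$, put $\Lin_t=S\cap W_t$ and $\Lout_t=(S\setminus W_t)\cup\cB$. The clique $K_t$ separates each member of $\Lout_t$ from $X_t$: if $t=r$ these members are subsets of $K_t$, and otherwise they lie in bags outside $T_t$. Likewise, if $a$ is a child of $t$, then $K_a$ separates each member of $\Lin_a$ from $X_t$. By Lemma~\ref{lem:trace}(c),
\begin{equation}\label{eq:sides}
\Tr_{X_t}(\Lout_t)=\Tr_{K_t}(\Lout_t)\quad\text{and}\quad \Tr_{X_t}(\Lin_a)=\Tr_{K_a}(\Lin_a).
\end{equation}

We claim that $\cA_t=\Tr_{K_t}(\Lin_t)$ and $\cB_t=\Tr_{K_t}(\Lout_t)$ for all $t$. The first equality is (L1) for a leaf. If it holds for the children $a,b$ of $t$, then $\cA_a\cup\cA_b$ and $\Lin_t$ have the same trace on $X_t$ by~\eqref{eq:sides}. They have the same trace on $K_t$ by Lemma~\ref{lem:trace}(b), so it holds for $t$ by (J1). The second equality holds for $r$. If it holds for $t$, then $\cA_b\cup\cB_t$ and $\Lout_a=\Lin_b\cup\Lout_t$ have the same trace on $X_t$, hence on $K_a$. By (J2) it holds for $a$, and similarly for $b$.

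By the claim and~\eqref{eq:sides}, $\cF_t$ and $L$ have the same trace on $X_t$, both for leaves and for join nodes. By Lemma~\ref{lem:trace}(a), we may thus replace $\equiv_{\cF_t}$ by $\equiv_L$ in (L2), (J3) and (J4).

(a) By (L2), (J3) and induction, each token of $\cM_t$ is $\equiv_L$-equivalent to a vertex of $W_t$. If (J4) failed at a node with children $a$ and $b$, we would have $u\equiv_L v$ for some $u\in W_a$ and $v\in W_b$. These sets are disjoint, so this contradicts the hypothesis.

(b) Suppose that $u\equiv_L v$ for a close pair $(u,v)$ of $W_r$. Let $t$ be the lowest common ancestor of their leaves, with children $a$ and $b$ such that $u\in W_a$ and $v\in W_b$. For each node $c$ on the path from the leaf of $u$ to $a$, the clique $K_c$ separates $u$ from $v$. Lemma~\ref{lem:meet} gives a token $\theta_c\equiv_L u$ on $K_c$. Going up this path, (L2) and (J3) show that $\theta_c\in\cM_c$. So $\cM_a$ contains a token equivalent to $u$. In the same way $\cM_b$ contains a token equivalent to $v$, and (J4) fails at $t$.\qed
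\end{proof}

Lemmas~\ref{lem:local} and~\ref{lem:run} together give the following.

\begin{corollary}\label{cor:run}
A set $S\subseteq V$ is a resolving set if and only if it has a run on $T$ in which the root $r$ satisfies $\cB_r=\emptyset$.
\end{corollary}

\subsection{Algorithm}

Put $\Delta=\omega+\tau$. The next lemma allows us to discard the partial solutions that are much larger than the smallest one, whatever their states.

\begin{lemma}\label{lem:prune}
Let $S$ be a minimum resolving set and let $t$ be a node. If $S'\subseteq W_t$ has a run on $T_t$, then $|S\cap W_t|\leq|S'|+\Delta$.
\end{lemma}

\begin{proof}
Write $K=K_t$. If $K$ separates a landmark $P$ from a vertex $u$, then $d(P,u)=\min_{x\in K}(d(P,x)+d(x,u))$. So if $P$ resolves a pair and $K$ separates $P$ from both vertices, then some vertex of $K$ resolves the pair. This applies to all $P\subseteq K$. By Lemma~\ref{lem:run}(b), the set of vertices $S'\cup K$ resolves all close pairs of $W_t$.

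Let $Y$ be the set of vertices of $W_t$ that are $\equiv_{S'\cup K}$-equivalent to a token on $K$. A vertex equivalent to $(j,Q)$ is at distance $j\leq1$ from every vertex of $Q$. Hence two vertices of $Y$ equivalent to the same token would form a close pair not resolved by $S'\cup K$. It follows that $|Y|\leq\tau$.

We show that $S^*=(S\setminus W_t)\cup S'\cup K\cup Y$ resolves every close pair $(u,v)$. We have seen this when $u,v\in W_t$. If $u,v\notin W_t$, take $s\in S$ that resolves the pair. Either $s\in S\setminus W_t$, or $K$ separates $s$ from $u$ and $v$, and then a vertex of $K$ resolves the pair. Finally, let $u\in W_t$ and $v\notin W_t$. If $u\equiv_{S^*}v$, then $u\in Y\subseteq S^*$ by Lemma~\ref{lem:meet}, which is absurd because $u$ resolves $(u,v)$.

By Lemma~\ref{lem:local}, $S^*$ is a resolving set. Thus $|S|\leq|S^*|\leq|S\setminus W_t|+|S'|+\Delta$.\qed
\end{proof}

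The algorithm fills a table $D_t$, indexed by the states for $t$, from the leaves up. For a leaf, $D_t(\sigma_t)$ is the least size of a set $S_t$ with which $\sigma_t$ is compatible. For a join node with children $a$ and $b$,
\begin{equation}\label{eq:join}
D_t(\sigma_t)=\min\{D_a(\sigma_a)+D_b(\sigma_b) : \sigma_t\text{ is compatible with }(\sigma_a,\sigma_b)\}.
\end{equation}
The minimum of the empty set is $+\infty$. As soon as $D_t$ is filled we \emph{prune} it: if $\mu_t$ is its least entry, all entries larger than $\mu_t+\Delta$ are replaced by $+\infty$. The output is the least entry at the root $r$ among the states with $\cB_r=\emptyset$.

\begin{lemma}\label{lem:correct}
The algorithm outputs $\dim(G)$.
\end{lemma}

\begin{proof}
By induction, each finite entry $D_t(\sigma_t)$ is the size of a subset of $W_t$ having a run on $T_t$ with state $\sigma_t$ at $t$. By Corollary~\ref{cor:run}, the output is at least $\dim(G)$.

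Conversely, let $S$ be a minimum resolving set and let $(\sigma_t)$ be the run given by Corollary~\ref{cor:run}. We show by induction that $D_t(\sigma_t)\leq|S\cap W_t|$. Before pruning, this holds by definition for a leaf and by~\eqref{eq:join} for a join node. The number $\mu_t$ is the size of a set having a run on $T_t$, so $|S\cap W_t|\leq\mu_t+\Delta$ by Lemma~\ref{lem:prune}. Hence the entry survives the pruning. At the root, we get that the output is at most $|S|$.\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:time}

It remains to bound the running time, in the usual RAM model. We use the fast subset convolution of Bj\"orklund, Husfeldt, Kaski and Koivisto~\cite{BHKK}. Given two functions $g_1,g_2$ from the subsets of a $q$-element set to $\{0,\dots,M\}\cup\{+\infty\}$, it computes all the values
\[ (g_1*g_2)(C)=\min_{C'\subseteq C}\bigl(g_1(C')+g_2(C\setminus C')\bigr) \]
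in total time $2^q\cdot(q+M)^{O(1)}$. Let $\beta=2^{O(2^\omega\log\omega/\sqrt\omega)}$ be the bound of Lemma~\ref{lem:count}.

\begin{lemma}\label{lem:time}
Given the pruned tables of the children of $t$, the pruned table $D_t$ can be computed in time $\beta^3\cdot2^{\tau+O(\omega)}$.
\end{lemma}

\begin{proof}
The table has at most $\beta^2 2^\tau$ entries, so it can be initialised and pruned within the bound. For a leaf, each choice of $S_t$ and $\cB_t$ gives one compatible state, which is computed in time $2^{O(\omega)}$.

Let $t$ be a join node with children $a$ and $b$. We treat separately each of the at most $\beta^3$ triples $(\cA_a,\cA_b,\cB_t)$. The triple determines $\cA_t$, $\cB_a$ and $\cB_b$ by (J1) and (J2). It also determines the partition of the tokens on $X_t$ into at most $\tau$ classes of $\equiv_{\cF_t}$. All this is computed in time $2^{O(\omega)}$, as only distances inside the clique $X_t$ are involved.

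For a set $\cM$ of tokens on $X_t$, let $[\cM]$ be the set of classes that it meets. For a set $C$ of classes and $c\in\{a,b\}$, put
\[ g_c(C)=\min\{D_c(\cA_c,\cB_c,\cM_c)-\mu_c : [\cM_c]=C\}. \]
One pass over the sets $\cM_c$ computes $g_c$, and its finite values lie in $\{0,\dots,\Delta\}$ thanks to the pruning. Rule (J4) says that $[\cM_a]$ and $[\cM_b]$ are disjoint. If $C$ is their union, (J3) says that $\cM_t$ is the set $\cM(C)$ of tokens on $K_t$ whose class belongs to $C$. So it suffices to compute $g_a*g_b$ and, for each $C$, to lower the entry $D_t(\cA_t,\cB_t,\cM(C))$ to $\mu_a+\mu_b+(g_a*g_b)(C)$ if it is larger. This takes time $2^{\tau+O(\omega)}$ per triple.\qed
\end{proof}

The tree of Lemma~\ref{lem:tree} has $2n-1$ nodes. By Lemmas~\ref{lem:correct} and~\ref{lem:time}, we compute $\dim(G)$ in time
\[ \beta^3\cdot 2^{2^\omega+\omega^2+O(\omega)}\cdot n=2^{(1+O(\log\omega/\sqrt\omega))2^\omega}\cdot n ,\]
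which proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We reduce from \SC. Let $\cS$ be a family of $m$ non-empty sets whose union $U$ has $N$ elements, and let $\opt$ be the least number of these sets that cover $U$. Let $I$ be the set of \emph{incidences}, that is, of pairs $(F,e)$ with $e\in F\in\cS$. As in~\cite{FGK}, we name objects by subsets of a separator of logarithmic size, and we force vertices into the solution with twins. Here each element of $U$ becomes a token, which at most one vertex can occupy.

Let $X$ be a set of size $k\geq4$ and let $Z\subseteq X$ have size $\lfloor k/2\rfloor$. A \emph{code} is a set $Q\subseteq X$ with $|Q\cap Z|\geq2$ and $|Q\cup Z|\leq k-2$. There are $(1-o(1))2^k$ codes. We take the least $k$ for which there are at least $N$ of them, so that $N\leq 2^k\leq(2+o(1))N$, and we give distinct codes $Q_e$ to the elements $e\in U$. The graph $G$ is built as follows.
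\begin{itemize}
\item The set $X$ is a clique, and each $x\in X$ has two pendant neighbours $p_x$ and $p'_x$.
\item For each $F\in\cS$, there is a vertex $y_F$ adjacent to all of $X$.
\item For each incidence $i=(F,e)$, there is a \emph{block} $B_i=\{u_i,w_i,a_i,a'_i\}$. The vertices $w_i,a_i,a'_i$ form a triangle and are adjacent to all of $Q_e\cup Z$. The vertex $u_i$ is adjacent to all of $Q_e$. Finally, $w_i$ is adjacent to $u_i$ and to $y_F$.
\end{itemize}

We get a perfect elimination ordering by listing the pendant vertices, then $u_i,a_i,a'_i,w_i$ for each $i$, then the vertices $y_F$, and then $X$. In this ordering each vertex has at most $k$ later neighbours. So $G$ is chordal, $k\leq\omega\leq k+1$, and
\begin{equation}\label{eq:omega}
N\leq2^\omega\leq(4+o(1))N .
\end{equation}
Every vertex has a neighbour in the clique $X$, and $G$ has diameter $3$.

\begin{lemma}\label{lem:reduction}
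$\dim(G)=k+2|I|-N+\opt$.
\end{lemma}

\begin{proof}
Let $\cC\subseteq\cS$ be an optimal cover. For each $e\in U$ choose one incidence $(F,e)$ with $F\in\cC$, and let $J$ be the set of these $N$ incidences. The set
\[ S=\{p_x:x\in X\}\cup\{a_i:i\in I\}\cup\{w_i:i\in I\setminus J\}\cup\{y_F:F\in\cC\} \]
has the announced size. We show that a vertex $v\notin S$ can be recovered from its distances to $S$. Since $d(p_x,v)=1+d(x,v)$, we know the distances from $v$ to the vertices of $X$. They identify $v$ if $v\in X$. They also do if $v=p'_x$, as the pendant vertices are the only ones with exactly one neighbour in $X$. If $v$ is adjacent to all of $X$, then $v=y_F$ with $F\notin\cC$, and its neighbours $w_{(F,e)}\in S$ reveal $F$.

In the remaining case, $v$ lies in a block. If $v$ is adjacent to $a_i$ for some $i=(F,e)$, then $v\in\{a'_i,w_i\}$. Either $w_i\in S$, or $i\in J$ and $y_F\in S$ resolves $(a'_i,w_i)$. If $v$ is adjacent to no $a_i$, then $v=u_{(F,e)}$, and its neighbourhood $Q_e$ in $X$ reveals $e$. If $v$ has a neighbour $w_i\in S$, then $v=u_i$. Otherwise $(F,e)$ is the unique incidence of $e$ in $J$. So $S$ is a resolving set.

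Conversely, let $S$ be any resolving set. It meets each of the pairs of twins $\{p_x,p'_x\}$ and $\{a_i,a'_i\}$. Let $J$ be the set of incidences $i$ with $|S\cap B_i|=1$. Then $u_i,w_i\notin S$ for $i\in J$. We use twice that two vertices of blocks with the same neighbours in $X$ are resolved neither by $X$ nor by a pendant vertex.

First, $y_F\in S$ whenever $i=(F,e)\in J$. To see this, assume by symmetry that $S\cap B_i=\{a_i\}$, and consider the pair $(w_i,a'_i)$. It is not resolved by $a_i$, by $X$ or by a pendant vertex. Any other vertex outside $B_i\cup\{y_F\}$ is adjacent to neither $w_i$ nor $a'_i$ and has a neighbour in $Z$, so it is at distance $2$ from both. Hence $y_F\in S$.

Second, $J$ does not contain two incidences $i$ and $i'$ of the same element $e$. Otherwise some $s\in S$ resolves $(u_i,u_{i'})$. This vertex is not in $X$, is not pendant, and is none of $u_i,w_i,u_{i'},w_{i'}$. So it is adjacent to neither $u_i$ nor $u_{i'}$. If $s$ has a neighbour in $Q_e$, it is at distance $2$ from both. If not, $s$ is not adjacent to all of $Z$, so $s=u_h$ for a third incidence $h$. Its only neighbour outside $X$ is $w_h$, so it is at distance $3$ from both. Each case is a contradiction.

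Let $c$ be the number of sets $F$ with $y_F\in S$. These sets cover at least $|J|$ elements, so $\opt\leq c+N-|J|$. Therefore $|S|\geq k+2|I|-|J|+c\geq k+2|I|-N+\opt$.\qed
\end{proof}

The graph $G$ is built in polynomial time. By~\eqref{eq:omega} and Lemma~\ref{lem:reduction}, an algorithm running in time $2^{O(\omega)}\cdot n^{O(1)}$ would solve \SC{} in polynomial time. One running in time $2^{c\cdot2^\omega}\cdot n^{O(1)}$ would solve it in time $2^{(4c+o(1))N}\cdot(N+m)^{O(1)}$. This proves (i) and (iii).

For (ii) we use the known fact that, for a parameter $q$, a running time $2^{o(f(q)\log n)}$ is FPT~\cite{CJ}. See~\cite{Molter} for recent running-time lower bounds under $\mathrm{FPT}\neq\mathrm{W[1]}$. In \textsc{Multicoloured Clique}, we are given a graph $H$ on $h$ vertices, properly coloured with $q$ colours where $2\leq q\leq h$, and we look for a clique of size $q$. This problem is W[1]-hard for the parameter $q$~\cite{Book}.

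Let $\ell=\lceil\log_2h\rceil$. As $\binom{2\ell}{\ell}\geq h$, we can give distinct $\ell$-element subsets $R_v$ of $\{1,\dots,2\ell\}$ to the vertices $v$ of $H$. We build an instance of \SC. Its universe has one element for each colour, one element for each unordered pair of colours, and a copy $U_{ij}$ of $\{1,\dots,2\ell\}$ for each ordered pair of distinct colours. It has the following sets.
\begin{itemize}
\item For a vertex $v$ of colour $i$: the element $i$ and the copy of $R_v$ in each $U_{ij}$.
\item For an edge $uv$ with $u$ of colour $i$ and $v$ of colour $j$: the element $\{i,j\}$, the complement of $R_u$ in $U_{ij}$, and the complement of $R_v$ in $U_{ji}$.
\end{itemize}
If these sets do not cover the universe, we answer no. A cover with at most $q+\binom q2$ sets must consist of one vertex $v_i$ of each colour $i$ and one edge for each pair of colours. Such a choice covers $U_{ij}$ if and only if the end $u$ of colour $i$ of the edge chosen for $\{i,j\}$ satisfies $R_u\subseteq R_{v_i}$, that is, $u=v_i$. So such a cover exists exactly when $H$ has a clique of size $q$.

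This instance has $N=O(q^2\log h)$ elements and $O(h^2)$ sets. By~\eqref{eq:omega} and Lemma~\ref{lem:reduction}, an algorithm running in time $2^{2^\omega/g(2^\omega)}\cdot n^{O(1)}$ solves it in time $2^{O(N/g(N))}\cdot h^{O(1)}$. If $g(N)\geq q^2$, this is $h^{O(1)}$. Otherwise $N$ is bounded by a computable function of $q$. Hence \textsc{Multicoloured Clique} is FPT, which proves (ii) and Theorem~\ref{thm:lower}.

\section{Proof of Theorem~\ref{thm:cw}}\label{sec:cw}

Let $G$ be a chordal graph, and write $\delta(u,v)=d(u,v)\bmod4$. A vertex $s$ resolves a close pair $(u,v)$ if and only if $\delta(s,u)\neq\delta(s,v)$. By Lemma~\ref{lem:local}, distances modulo $4$ are thus all we need. In a chordal graph they can be certified locally, just as integer distances can in any graph.

\begin{lemma}\label{lem:mod}
Let $s\in V$ and $h:V\to\mathbb Z_4$ with $h(s)=0$. Assume that $h(y)-h(x)\in\{-1,0,1\}$ for every edge $xy$, and that every $x\neq s$ has a neighbour $y$ with $h(y)=h(x)-1$. Then $h=\delta(s,\cdot)$.
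\end{lemma}

\begin{proof}
Give each oriented edge $(x,y)$ the integer of $\{-1,0,1\}$ congruent to $h(y)-h(x)$. Around a triangle, the sum of these integers is a multiple of $4$ of absolute value at most $3$, so it is $0$. Every longer cycle has a chord, so by induction the sum is $0$ around all cycles. Hence these integers are the differences $\hat h(y)-\hat h(x)$ of a function $\hat h:V\to\mathbb Z$ with $\hat h(s)=0$, and $\hat h\equiv h\pmod 4$. Clearly $\hat h(x)\leq d(s,x)$. Starting from $x$, we can move to a neighbour where $\hat h$ is smaller by one as long as we are not at $s$. Since $G$ is finite we reach $s$, after exactly $\hat h(x)$ steps. So $\hat h(x)=d(s,x)$.\qed
\end{proof}

For a graph of clique-width $k$, a $(2^{3k+2}-1)$-expression can be computed in FPT time~\cite{OS}. It is therefore enough to prove the second statement of Theorem~\ref{thm:cw}. We use only the following property of a $k$-expression. It gives a rooted binary tree whose leaves are the vertices of $G$, such that the set $A$ of vertices below any node splits into at most $k$ classes $A_i$, where all vertices of $A_i$ have the same set $B_i$ of neighbours in $B=V\setminus A$.

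Fix such a node. The \emph{column} of $b\in B$ is the function $\delta(\cdot,b)$ on $A$. The \emph{row} of $a\in A$ consists of the function $\delta(a,\cdot)$ on $B$ together with the set of vertices of $B$ at distance at most $3$ from $a$.

\begin{lemma}\label{lem:rows}
There are at most $2^{8k}$ distinct columns and $2^{10k}$ distinct rows.
\end{lemma}

\begin{proof}
The \emph{type} of a vertex $s$ records, for each $i$, the set of values taken by $\delta(s,\cdot)$ on $A_i$ and the set of values taken on $B_i$. There are at most $2^{8k}$ types. Let $s,s'\in B$ have the same type, and let $h$ be equal to $\delta(s',\cdot)$ on $A$ and to $\delta(s,\cdot)$ on $B$. For $a\in A$, the set $N(a)\cap B$ is one of the sets $B_i$, so $h$ and $\delta(s',\cdot)$ take the same set of values on $N(a)$. For $b\in B$, the set $N(b)\cap A$ is a union of classes, so $h$ and $\delta(s,\cdot)$ take the same set of values on $N(b)$. As $s'\notin A$, the function $h$ satisfies the hypotheses of Lemma~\ref{lem:mod} for $s$. Thus $h=\delta(s,\cdot)$, and $s$ and $s'$ have the same column.

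With the two sides exchanged, the same argument shows that the type of $a\in A$ determines $\delta(a,\cdot)$ on $B$. Moreover, for $b\in B$ we have $d(a,b)=\min_i\bigl(d(a,A_i)+1+d(B_i,b)\bigr)$, where $i$ ranges over the classes with $B_i\neq\emptyset$. So the numbers $\min\{3,d(a,A_i)\}$ determine which vertices of $B$ are at distance at most $3$ from $a$. They can be chosen in at most $4^k$ ways.\qed
\end{proof}

Let $\Gamma$ be a set of columns. A set $S\subseteq A$ is \emph{$\Gamma$-feasible} if each close pair $(u,v)$ of $A$ is resolved by $S$ or satisfies $\gamma(u)\neq\gamma(v)$ for some $\gamma\in\Gamma$. The \emph{signature} of $S$ consists of:
\begin{itemize}
\item the set of rows of the vertices of $S$;
\item the set of pairs $(\rho,\gamma)$ of a row and a column such that some $u\in A$ with row $\rho$ satisfies $\delta(s,u)=\gamma(s)$ for all $s\in S$.
\end{itemize}

\begin{lemma}\label{lem:exchange}
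Let $R$ be a resolving set and let $\Gamma$ be the set of columns of the vertices of $R\cap B$. Then $R\cap A$ is $\Gamma$-feasible. If $S\subseteq A$ is $\Gamma$-feasible and has the same signature as $R\cap A$, then $R'=S\cup(R\cap B)$ is a resolving set.
\end{lemma}

\begin{proof}
The first statement is immediate. For the second, it suffices by Lemma~\ref{lem:local} to consider close pairs. Those inside $A$ are resolved by $R'$ because $S$ is $\Gamma$-feasible. Those inside $B$ are resolved because $S$ and $R\cap A$ have the same rows. Suppose that $R'$ does not resolve a close pair $(u',v)$ with $u'\in A$ and $v\in B$. The row of $u'$ and the column of $v$ form a pair of the signature of $S$, hence of that of $R\cap A$. So some $u\in A$ with the same row as $u'$ satisfies $\delta(s,u)=\delta(s,v)$ for all $s\in R\cap A$. As the rows agree, $(u,v)$ is a close pair and $\delta(s,u)=\delta(s,u')=\delta(s,v)$ for all $s\in R\cap B$. Then $R$ does not resolve $(u,v)$, a contradiction.\qed
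\end{proof}

Call a family of subsets of $A$ \emph{representative} if, for every resolving set $R$, it contains a set $S$ such that $|S|\leq|R\cap A|$ and $S\cup(R\setminus A)$ is a resolving set. We compute such a family for each node, from the leaves up. For a leaf, we take both subsets of $A$. For another node, we first take all unions of a set from the family of one child and a set from the family of the other. This family is representative, as one sees by making the two replacements one after the other. Then, for each $\Gamma$ and each signature, we keep one smallest $\Gamma$-feasible union with this signature, if there is one. By Lemma~\ref{lem:exchange} the family remains representative, and by Lemma~\ref{lem:rows} it now has $2^{2^{O(k)}}$ members.

Signatures and feasibility are computed in polynomial time from the distance matrix, so the total time is $2^{2^{O(k)}}\cdot n^{O(1)}$. The family of the root contains a minimum resolving set, which we find by testing its members. This proves Theorem~\ref{thm:cw}.

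A double-exponential dependence is needed here too. The graph of Section~\ref{sec:lower} has an expression with $|X|+6$ labels, computable in polynomial time: one label for each vertex of $X$, one for the current vertex $y_F$, four for the current block or pendant vertices, and one for the finished vertices. Hence Theorem~\ref{thm:lower}(ii) remains true when $\omega$ is replaced by the number of labels of a given expression.

\end{document}
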